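# The sharp center–saddle theorem for Bott–Morse foliations of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scárdua and Seade state that a closed oriented 3-manifold has Heegaard genus at most one if it carries a closed Bott–Morse foliation with $c$ centers and $s$ saddles, where either $c>2s$, or $c>s$ and the singular set is pure-dimensional. We show that this is false. Every 3-manifold satisfies the first hypothesis, and the second holds exactly for graph manifolds and manifolds with $b_1>0$. We prove the optimal replacement, which gives the largest possible Heegaard genus for every prescribed number of centers and saddles of each dimension. When the foliation is not required to be closed, we determine all possible numbers of singularities on every closed oriented 3-manifold.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented smooth 3-manifold, and $g(M)$ is its Heegaard genus. A *foliation* is a smooth cooriented codimension-one foliation with Bott–Morse singularities. Near each point it has a first integral, increasing in the direction of the coorientation. In suitable coordinates this first integral is either a coordinate or a nondegenerate quadratic form in two or three of the coordinates.

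The singular set consists of finitely many points and circles. A component is a *center* if the form is definite and a *saddle* otherwise. The *type* of the foliation is $v=(c_0,c_1,s_0,s_1)$, where $c_i$ and $s_i$ count centers and saddles of dimension $i$. For any such quadruple of nonnegative integers put
$$c=c_0+c_1,\qquad s=s_0+s_1,\qquad \sigma=s_0+2s_1,\qquad d=\frac{\sigma-c_0}{2}.$$
Note that $c-\sigma=c_1-2d$.

A *separatrix* of a saddle is a leaf containing part of the null cone of its quadratic form. A *saddle connection* is a common separatrix of two distinct saddles. A foliation is *closed* if the closure of each leaf lies in the union of that leaf and the saddles. This is the setting of [SS2, §2], in which all leaves except the separatrices are compact.

Saddle connections are forbidden in [SS2]. Here **all restrictions are proved with saddle connections allowed, and all examples are constructed without them.**

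### Previous results

- For isolated singularities and no saddle connections, $c>s$ forces $M\cong S^3$. This extends Reeb's sphere theorem and is due to Wagneur [Wa] and Camacho–Scárdua [CS1, CS2].
- A closed foliation with $s=0<c$ forces $g(M)\le1$, that is, $M$ is $S^3$, a lens space or $S^1\times S^2$ [SS1].
- Real functions with only critical circles lead to graph manifolds, by Morgan's work on round handles [Mo].
- Saeki [Sa] and Kitazawa [Ki] classify the manifolds carrying certain Morse and Bott–Morse functions whose regular levels are spheres and tori.

The strongest counting statement we know that allows singular circles is the main theorem of Scárdua and Seade [SS2, Theorem 9.1]. It asserts that $g(M)\le1$ if $M$ has a closed foliation with $c>2s$, or with $c>s$ and pure-dimensional singular set.

**A counterexample.** Foliate a pair of pants $P$ by the levels of a Morse function which has one critical point, a saddle, and is constant on each boundary circle. Multiply by $S^1$. Fill the three boundary tori, along arbitrary slopes, with solid tori foliated by concentric tori. The result is a closed foliation of type $(0,3,0,1)$, which satisfies both hypotheses. For suitable slopes the manifold is the Poincaré homology sphere.

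One step of [SS2] that fails is Lemma 8.13, which places a saddle circle and two adjacent center circles in an invariant solid torus. In this example the region in question can be a trefoil exterior.

### New results

**Theorem A (sharp center–saddle theorem).** *Every closed foliation has $c_0+s_0$ even. Fix $v$ with this parity, and put $\gamma=\lceil c_1/2\rceil$.*

1. *Suppose $c>s_0+2s_1$. If $M$ carries a closed foliation of type $v$, then*
$$g(M)\le\gamma .$$
*Such a foliation exists on some $M$ if and only if $c\le\sigma+2$ and $v\ne(0,1,0,0)$.*
2. *Each type occurring in (1) is realized by a closed foliation on every connected sum of $\gamma$ manifolds of genus at most one (on $S^3$ if $\gamma=0$). Thus the bound is always attained. The type is so realized on every manifold of genus at most $\gamma$ if and only if $s_1\le c_0$.*
3. *If $c\le s_0+2s_1$, every $M$ that fibers over the circle carries a closed foliation of type $v$. Thus the genus is unbounded.*

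**Corollary.** *Among the types of closed foliations, those that force $M$ to be $S^3$, a lens space or $S^1\times S^2$ are exactly those with $c>s_0+2s_1$ and $c_1\le2$.*

So for $c_1\le 2$ the conclusion of Scárdua and Seade holds under a weaker inequality than theirs. For $c_1\ge3$ no counting hypothesis implies it.

We also obtain a statement for each individual manifold. Let $m(M)$ be the least $k$ such that $M$, cut along some closed connected nonseparating oriented surface $\Sigma$, is obtained from $\Sigma\times I$ by attaching $k$ 1-handles and $k$ 2-handles. This is a circular handle number, as in [BM]. It is $0$ exactly when $M$ fibers over the circle, and $\infty$ exactly when $b_1(M)=0$.

**Theorem B.** *If $M$ carries a closed foliation of type $v$, then $d$ is an integer and at least one of the following holds:*

- **(I)** $g(M)\le d+1$, $\;c_1\le2d+2$, *and* $c\ge2$;
- **(II)** $m(M)\le d$ *and* $c_1\le2d$.

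*Conversely, let $d$ be an integer. Then (II) is sufficient, and (I) is sufficient when $s_1\le\min(c_0,c-2)$.*

Taking $s_1=0$, we see that this determines, for every $M$, all triples $(c_0,c_1,\sigma)$ of closed foliations. In case (I) we do not determine which larger values of $s_1$ occur on a particular manifold. Theorem A(2) shows that for $c>\sigma$ the stated range is the best one valid for all $M$.

The next theorem identifies the manifolds that satisfy the hypotheses of [SS2].

**Theorem C.**

1. *Every $M$ carries a closed foliation with $c=2s+2$.*
2. *$M$ carries a closed foliation with pure-dimensional singular set and $c>s$ if and only if $b_1(M)>0$ or $M$ is a graph manifold.*

A *graph manifold* is a manifold glued from copies of $D^2\times S^1$ and $P\times S^1$ along boundary tori. This class contains the Seifert manifolds and is closed under connected sum [Ma, §2.4].

Finally, we drop closedness and allow arbitrary holonomy.

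**Theorem D.** *$M$ carries a foliation of type $v$ if and only if either*

- *$d$ is a nonnegative integer, or*
- *$d=-1$, $c_1=0$ and $M\cong S^3$.*

*In particular, a foliation with $c_0>s_0+2s_1$ exists only on $S^3$. Every such foliation is closed.*

This extends the three-dimensional theorem of Wagneur and Camacho–Scárdua to singular circles and saddle connections, with the optimal inequality. We use their theorem in the proof.

## 2. Closed foliations and maps to the circle

All Bott–Morse maps below have critical components of dimension at most one, so they have a type. We arrange that distinct critical components have distinct values, by adding small multiples of bump functions equal to $1$ near the components.

The levels of such a map $M\to\mathbb R$ or $M\to S^1$ form a closed foliation without saddle connections. At the level of types the converse holds.

**Lemma 1.** *If $M$ carries a closed foliation of type $v$, there is a Bott–Morse map $f:M\to\mathbb R/\mathbb Z$ of type $v$.*

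*Proof.* Let $\Lambda$ be the union of the singular set and the finitely many separatrices. It is compact.

Every leaf is closed in the regular set, so it meets each compact transversal in a finite set. Indeed, a countable locally compact set has an isolated point, and holonomy carries this isolation to every point of the leaf. Near a point of a saddle, each component of a small nonzero level of a first integral crosses one of finitely many transversals to the local separatrices. It follows that $\Lambda$ is locally the zero set of a first integral. It also follows that leaves outside $\Lambda$ do not accumulate on saddles, so they are compact.

The holonomy of these compact leaves preserves orientation and has finite orbits, so it is trivial. By Reeb stability, each component of $M\setminus\Lambda$ fibers over a 1-manifold, with the leaves as fibers. If $\Lambda=\emptyset$ we are done. Otherwise each base is a line, and the foliation on $M\setminus\Lambda$ has an increasing first integral $t$ without critical points.

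Cover $\Lambda$ by domains of first integrals $u_i$ with zero set $\Lambda$. Put $\Phi=\sum\rho_iu_i$, where $(\rho_i)$ is a partition of unity near $\Lambda$. The $u_i$ have the same signs near $\Lambda$, so there $\Phi$ vanishes exactly on $\Lambda$.

At regular points of $\Lambda$, the differentials $du_i$ are positively proportional, and $d\Phi=\sum\rho_i\,du_i$. At singular points, $du_i\wedge du_j=0$ and the coorientation show that the Hessians of the $u_i$ are positively proportional. The Hessian of $\Phi$ is a convex combination of them.

Hence, on a small neighborhood of $\Lambda$, the function $\Phi$ is Bott–Morse of type $v$. Moreover $\langle\nabla\Phi,\nabla u_i\rangle>0$ there, off the singular set. Near regular points this follows from continuity. At distance $\delta$ from the singular set, the inner product is at least $\mathrm{const}\cdot\delta^2-O(\delta^3)$.

For small $\varepsilon>0$, the set $W=\{|\Phi|\le\varepsilon\}$ is a compact neighborhood of $\Lambda$. On the compact manifold $M\setminus\operatorname{int}W$, the field $\nabla t$ enters along $\Phi=\varepsilon$ and exits along $\Phi=-\varepsilon$. Since $t$ increases at a rate bounded below, every trajectory runs from the first surface to the second. This manifold is therefore a product. We extend $\Phi \bmod 1$ over it without critical points, increasing from $\varepsilon$ to $1-\varepsilon$. ∎

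A Bott–Morse function on a cobordism corresponds to a decomposition into handles $h^i$ and round handles $R^i=S^1\times D^i\times D^{2-i}$, and conversely. A round 1-handle may also be twisted, and is then attached along one annulus instead of two. The four entries of the type count, in order,
$$h^0\text{ and }h^3,\qquad R^0\text{ and }R^2,\qquad h^1\text{ and }h^2,\qquad R^1 .$$

Perturbing by a height function on a critical circle replaces $R^i$ by $h^i\cup h^{i+1}$, with exactly two connecting trajectories. We use rearrangement and cancellation of ordinary handles as in [Mi].

## 3. Necessity in Theorem B

Let $f$ be given by Lemma 1, and let $\Gamma$ be its Reeb graph, the space of components of its fibers. A center is a vertex of degree one. The degree of a saddle is at most the number of components of the two nearby levels in a tubular neighborhood of it. This is three for a point and at most four for a circle. Hence
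$$2-2b_1(\Gamma)=\sum_x(2-\deg x)\ \ge\ c-\sigma=c_1-2d. \tag{1}$$

Perturb $f$ to a Morse map with $n_i$ critical points of index $i$. Then $n_0+n_3=c_0+c_1$ and $n_1+n_2=\sigma+c_1$. Since $\chi(M)=0$,
$$n_1-n_0=n_2-n_3=d. \tag{2}$$
In particular $d$ is an integer.

**Suppose $f$ is null-homotopic.** It lifts to a real function, so $c\ge2$. By (1), $c_1\le2d+2$. Order the critical points of the perturbed function by index. The middle level is then a Heegaard surface of genus $n_1-n_0+1=d+1$. Thus (I) holds.

**Suppose $f$ is not null-homotopic.** It factors through $\Gamma$, so $b_1(\Gamma)\ge1$, and (1) gives $c_1\le2d$. We show $m(M)\le d$ by the usual amalgamation argument.

Among all homotopically nontrivial Morse maps $M\to S^1$ with these numbers $n_i$, and all their regular fibers, choose a fiber $F$ with the fewest components. Let $W$ be $M$ cut along $F$. Form the directed graph $G$ whose vertices are the components of $W$ and whose edges are the components of $F$. It is connected. It contains a cycle because $[F]\ne0$ in $H_2(M)$.

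Rearrange the map on $W$, relative to the boundary, so that the points of index $0,1$ lie below a regular level $S$ and the others lie above it. Then $W$ is obtained from $S\times I$ by attaching 2- and 3-handles on both sides. Each component of $W$ therefore contains exactly one component of $S$. By minimality, $G$ has at least as many vertices as edges. So $G$ has exactly one cycle.

Let $\Sigma$ be a component of $F$ on this cycle. Deleting its edge leaves a directed tree. Order the vertices so that all remaining edges increase, and attach the handles of the components of $W$ in this order. This builds $M$ cut along $\Sigma$ from $\Sigma\times I$, using $n_i$ handles of index $i$.

This cobordism is connected and both its ends are nonempty. So all 0-handles cancel against 1-handles, and all 3-handles cancel against 2-handles. By (2), $m(M)\le d$, and (II) holds. ∎

## 4. Constructions, and sufficiency in Theorem B

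We use four modifications of a handle decomposition. None changes the underlying cobordism.

**(M1)** Insert a cancelling pair $h^0\cup h^1$. This adds $(1,0,1,0)$ to the type.

**(M2)** Divide the core disc of a 2-handle into a smaller disc and an annulus. This gives
$$h^2=h^0\cup R^1,$$
where $R^1$ is attached along the old attaching circle and the equator of $h^0$. Dually, $h^1=R^1\cup h^3$. Either replacement adds $(1,0,-1,1)$.

**(M3)** Attaching a 1-handle with both feet on one component of a level is a boundary connected sum with a solid torus. So we may replace it by $R^0\cup h^1$, where the new 1-handle joins that component to $\partial R^0$. Dually, a 2-handle attached along a nonseparating curve may be replaced by $h^2\cup R^2$. Either replacement adds $(0,1,0,0)$. Compare the handlebody example in [SS2, §2.1].

**(M4)** Suppose $h^2$ is followed by $h^1$, and a foot of $h^1$ lies on a component of the intermediate level that meets $h^2$. Then the pair may be replaced by a single $R^1$.

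This is Asimov's lemma [As], and it has a short proof. Write $h^2=h^0\cup R^1$ as in (M2). Slide the given foot onto a polar cap of $h^0$, and slide the other foot off $h^2$. Now $h^1$ can be attached before $R^1$, and it cancels $h^0$.

The resulting $R^1$ is attached along the old attaching circle of $h^2$ and the boundary of a disc disjoint from it. The argument reverses: any untwisted $R^1$ with one attaching circle bounding a disc disjoint from the other may be replaced by $h^2$ followed by $h^1$.

Call a cobordism $(\Sigma\times I)\cup h^2\cup h^1$ a *block* if its bottom, intermediate and top levels are all connected.

**Lemma 2.** *For $j=0,1,2$, every block has decompositions of types $(0,j,2,0)$ and $(0,j,0,1)$.*

*Proof.* Apply (M3) to $j$ of the two handles. This gives the first type.

Move the new $R^0$, if present, to the bottom, and the new $R^2$, if present, to the top. Between them we have $h^2$ followed by $h^1$. Their intermediate level consists of the old connected level and $j$ tori. The old component meets $h^2$ and contains a foot of $h^1$. So (M4) gives the second type. ∎

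**Lemma 3.** *Suppose $d$ is a nonnegative integer, and put $r=\max(0,s_1-c_0)$. Then $r\le d$, and any decomposition of type*
$$v'=(0,\,c_1,\,2d-2r,\,r)$$
*can be changed into one of type $v$.*

*Proof.* If $r>0$, then $2d=s_0+c_0+2r$, so $r\le d$.

Apply (M1) $\max(0,c_0-s_1)$ times, and then (M2) $\min(c_0,s_1)$ times. This gives the required $c_0$ and $s_1$. Both moves preserve $c_1$ and $d$, so the final number of point saddles is $s_0$. As $s_0\ge0$, a point saddle is available for each use of (M2). ∎

**Sufficiency of (I).** Start with a Heegaard decomposition of genus $d+1$, with one 0-handle and one 3-handle. All its levels are connected. If $c_1\ge1$, merge $h^0$ and the first 1-handle into $R^0$. If $c_1\ge2$, also merge the last 2-handle and $h^3$ into $R^2$, and apply (M3) to $c_1-2$ of the remaining $2d$ handles.

The type is now $(a,c_1,2d+a,0)$, where $a=\max(0,2-c_1)$. The hypothesis $s_1\le\min(c_0,c-2)$ says that $c_0-s_1-a\ge0$. Apply (M1) that many times, and then (M2) $s_1$ times. The result has type $v$.

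**Sufficiency of (II).** After inserting cancelling pairs, we may assume that $M$ cut along a connected surface $\Sigma$ consists of $d$ 1-handles followed by $d$ 2-handles. Let $S$ be the middle level, and cut $M$ along $S$ instead. We now have $d$ 2-handles followed by $d$ 1-handles.

Slide the feet of the 1-handles off the 2-handles. All handles are then attached to disjoint parts of $S$, so we may order them as $h^2,h^1,\dots,h^2,h^1$. Since $\Sigma$ is connected, the attaching circles together do not separate $S$. Hence all levels are connected, and we have $d$ blocks.

Apply Lemma 2, using the second type in $r$ blocks and the first type in the others. As $c_1\le2d$, we can choose the numbers $j$ to sum to $c_1$. This gives type $v'$, and Lemma 3 gives type $v$. Regluing along $S$ produces a Bott–Morse map $M\to S^1$ of type $v$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem A

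The parity statement is the integrality of $d$. Part (3) is case (II) of Theorem B with $m(M)=0$.

Suppose $c>\sigma$, that is, $c_1>2d$. If $M$ carries a closed foliation of type $v$, then (II) fails, so (I) holds. Thus $c_1\in\{2d+1,2d+2\}$. This gives $c\le\sigma+2$ and $g(M)\le d+1=\gamma$. The condition $c\ge2$ excludes $(0,1,0,0)$.

Now fix $v\ne(0,1,0,0)$ with $c_0+s_0$ even and $c-\sigma\in\{1,2\}$, so that $\gamma=d+1$. It remains to prove (2) for this $v$.

**The case $s_1\le c_0$.** If $s\ge1$, then $c-2\ge\sigma-1\ge s_1$. If $s=0$, our assumptions give $c=2$. In both cases $s_1\le\min(c_0,c-2)$. So Theorem B realizes $v$ on every manifold of genus at most $\gamma$.

**The case $s_1>c_0$.** Here $d\ge1$, so $\gamma\ge2$ and $c_1\ge3$.

A connected sum of $d+1$ manifolds of genus at most one has a decomposition
$$h^0,\ h^1,\ h^2,\ h^1,\ h^2,\ \dots,\ h^1,\ h^2,\ h^3$$
whose levels are alternately a sphere and a torus. Merge the first two handles into $R^0$ and the last two into $R^2$. Between them lie $d$ blocks. Lemma 2, with the numbers $j$ summing to $c_1-2$, gives type $v'$. Lemma 3 then gives type $v$. The connected sum of $\gamma$ copies of $S^1\times S^2$ has genus exactly $\gamma$.

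Finally we find a manifold of genus at most $\gamma$ with no closed foliation of type $v$. The *distance* of a Heegaard splitting is the distance in the curve graph between the sets of essential curves that bound discs on its two sides. We use two published results.

- There are splittings of arbitrarily large distance in each genus at least two [He].
- If a splitting has distance greater than $2k$, every genus $k$ splitting of the same manifold is isotopic to it or to a stabilization of it [ST].

Choose $M$ with a genus $\gamma$ splitting of distance greater than $2\gamma$. Then every genus $\gamma$ splitting of $M$ has distance greater than $2$.

Suppose $M$ has a closed foliation of type $v$. By (1), the Reeb graph of the map in Lemma 1 is a tree, so the map lifts to $\mathbb R$. Perturb it to a Morse function. Choose a Morse–Smale gradient-like field with exactly two trajectories joining the pair of points that comes from each critical circle. Order the critical points by index, keeping this field. By (2), the middle level $S$ is a Heegaard surface of genus $\gamma$.

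Each point of index 1 or 2 determines a circle on $S$, bounding a disc below or above $S$ respectively. We claim that at most $c_0$ of these circles are inessential.

The lower handlebody is a thickening of a connected graph of positive rank, whose vertices are the minima and whose edges are the points of index 1. An edge gives an inessential circle exactly when deleting it cuts off a tree. Assign to each such edge its endpoint in that tree. This assignment is injective. A minimum coming from a center circle carries a loop, so it lies in no such tree. Hence the number of inessential lower circles is at most the number of original point minima. The same argument above $S$ proves the claim.

Since $s_1>c_0$, some saddle circle gives two essential curves on $S$. They bound discs on opposite sides and meet in two points. A regular neighborhood of their union has Euler characteristic $-2$. If all its boundary circles were inessential, its complement would consist of discs, giving $\chi(S)\ge-1$. This is impossible since $\gamma\ge2$. So an essential curve is disjoint from both curves, and $S$ has distance at most $2$. This contradiction proves Theorem A. ∎

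## 6. Proof of Theorem C

**(1)** Let $g\ge\max(1,g(M))$. Theorem A(2) realizes the type $(2g-2,\,2g,\,0,\,2g-2)$ on $M$. It has $c=2s+2$.

**(2), existence.** If $b_1(M)>0$, take $k\ge\max(1,m(M))$. Case (II) of Theorem B realizes $(0,2k,0,k)$.

If $M$ is a graph manifold with $b_1(M)=0$, the dual graph of a decomposition into copies of $D^2\times S^1$ and $P\times S^1$ is a tree. Foliate the pieces as in the counterexample of §1, choosing matching coorientations along the tree. All singular components are circles. The tree has $c$ vertices of degree one and $s$ of degree three, so $c=s+2$.

**(2), necessity.** If all singularities are points and $c>s$, Theorem A gives $M\cong S^3$, which is a graph manifold. Suppose that they are all circles and that $b_1(M)=0$. The map of Lemma 1 lifts to a real function. We follow Morgan's analysis of round handles [Mo].

Each component $\Sigma$ of a regular level bounds a submanifold $V$ of $M$. The gradient of the perturbed Morse function is transverse to $\Sigma$, and its zeros in $V$ occur in pairs of opposite index. By the Poincaré–Hopf theorem, $\chi(\Sigma)=2\chi(V)=0$. So $\Sigma$ is a torus.

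Cut $M$ along regular levels separating the critical values. Each piece is $T^2\times I$, a solid torus, or $W=(T\times I)\cup R^1$, where $T$ consists of one or two tori. There are three cases for $W$.

- *All attaching circles are essential.* Disjoint essential curves on a torus are parallel. So $T\times I$ and the solid torus $R^1$ have Seifert fibrations that agree on the attaching annuli. Thus $W$ is a Seifert manifold.

- *$R^1$ is untwisted and some attaching circle is inessential.* An innermost one bounds a disc disjoint from the other. Reverse (M4) and cut along the intermediate level. Each half, the upper one read upside down, consists of thickened tori with one 2-handle attached. Its components are $T^2\times I$, a punctured $T^2\times I$, or a punctured solid torus.

- *$R^1$ is twisted and its attaching circle is inessential.* Then $W$ is the boundary connected sum of $T^2\times I$ and $B^3\cup R^1$. The latter is a solid torus with a 2-handle attached along a curve of winding number two, so it is a punctured $\mathbb{RP}^3$.

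Thus $M$ is glued along tori and spheres from possibly punctured Seifert manifolds. All these spheres separate $M$. So $M$ is a connected sum of graph manifolds, and hence a graph manifold. ∎

## 7. Proof of Theorem D

We use the following result [CS1; CS2, Theorem 3].

> If $M$ has a foliation with only point singularities, no saddle connections, and more centers than saddles, then $M\cong S^3$.

We also use turbulization along a closed transversal, which creates a Reeb component and no singularities. Its boundary torus can be taken to have holonomy infinitely tangent to the identity on both sides. Foliations can be glued smoothly along such leaves [CC, Chapter 3].

### Removing singular circles

A singular circle with holonomy has no first integral on a full neighborhood, so the usual Morse perturbation needs modification.

**Lemma 4.** *Any foliation can be changed in an arbitrarily small neighborhood of a singular circle $N$ so that $N$ is replaced by two point singularities. They are two saddles if $N$ is a saddle, and a center and a saddle if $N$ is a center.*

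*Proof.* Let $\theta\in\mathbb R/\mathbb Z$ be the projection of a tubular neighborhood to $N$. A partition of unity gives a vector field $X$ tangent to the leaves and to $N$, with $d\theta(X)=1$. Cut the neighborhood at $\theta=0$. Using the flow of $X$, choose first integrals $u_0,u_3$ over $0\le\theta\le1$, vanishing on $N$, such that $u_3$ at $\theta=1$ matches $u_0$ at $\theta=0$.

We first find first integrals $u_1,u_2$ and an increasing diffeomorphism germ $\phi$ with
$$u_1=\phi\circ u_0,\qquad u_2=u_1\ \text{ on }\{u_0\le0\},\qquad u_2=u_3\ \text{ on }\{u_0\ge0\}.$$

For a center, $u_0=\pm(x^2+y^2)$ on a normal disc, and $u_3$ is smooth, radial and nondegenerate. So $u_3=\phi\circ u_0$, and we take $u_1=u_2=u_3$.

For a saddle, $u_0=xy$, and $u_3=\phi_k\circ u_0$ on the $k$-th quadrant. Both $u_0$ and $u_3$ are submersions along the open half-axes. Hence $\phi_k$ and $\phi_{k+1}$ join to a smooth diffeomorphism germ, and all four have the same Taylor series at $0$. Let $\phi$ be obtained by joining $\phi_1$ and $\phi_2$. On each quadrant $u_3-u_1$ is then a flat function of $u_0$, so $u_2$ is smooth.

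Choose disjoint closed arcs $J_0,J_+,J_-$ in $(0,1)$, in that order. Let $q=\sum\rho_i(\theta)u_i$ interpolate convexly from $u_0$ to $u_1$ over $J_0$, from $u_1$ to $u_2$ over $J_+$, and from $u_2$ to $u_3$ over $J_-$. Then $q$ is a single-valued Bott–Morse function near $N$. The foliation is defined by
$$\omega=\sum\rho_i\,du_i=dq-a\,d\theta,\qquad a=\sum\rho_i'u_i .$$
The function $a$ vanishes outside the three arcs. Over them it has the following form.

- Over $J_0$, $a=A(\theta,q)$, where $A$ is smooth and $|A(\theta,t)|\le C|t|$ for some $C>0$.
- Over $J_\pm$, $a=0$ where $\pm q\le0$. On each component of $\{\pm q>0\}$, it is a smooth function of $(\theta,q)$ that is flat at $q=0$.

Choose a Morse function $\eta$ on the circle with exactly two critical points, both outside the arcs, such that
$$|\eta'|>C|\eta|\ \text{ on }J_0,\qquad \eta<0\ \text{ on }J_+,\qquad \eta>0\ \text{ on }J_- .$$
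For example, take $e^{-2C\theta}$ on $J_0$, and put the minimum after $J_+$ and the maximum after $J_-$.

Let $\beta\ge0$ be a cutoff function equal to $1$ near $N$, and set $Q=q+\varepsilon\beta\eta(\theta)$ with $\varepsilon>0$ small. Define $\tilde a$ by substituting $Q$ for $q$ in the description of $a$.

Over $J_+$ we have $\{Q>0\}\subset\{q>0\}$, so the component to be used is unambiguous. Also $Q<0$ on $N$ there. Thus $\tilde a$ is smooth over $J_+$ and vanishes near $N$. The same holds over $J_-$ with the signs reversed.

The form $\tilde\omega=dQ-\tilde a\,d\theta$ is locally pulled back from the $(\theta,Q)$-plane, so it is integrable. It equals $\omega$ outside the support of $\beta$. For small $\varepsilon$, the derivative of $Q$ along the normal discs vanishes only on $N$. Along $N$,
$$\tilde\omega=\big(\varepsilon\eta'-A(\theta,\varepsilon\eta)\big)\,d\theta\ \text{ over }J_0,\qquad \tilde\omega=\varepsilon\eta'\,d\theta\ \text{ elsewhere}.$$
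So its only zeros are the two critical points of $\eta$. Near them $\tilde\omega=dQ$, and $Q$ is Morse, with indices $i$ and $i+1$, where $i$ is the normal index of $N$. ∎

### Removing saddle connections

**Lemma 5.** *A foliation with only point singularities can be changed into one of the same type without saddle connections.*

*Proof.* Around the saddles $p_i$ choose disjoint coordinate balls $B_i$ with quadratic first integrals $u_i$. Replace $u_i$ by $u_i+\varepsilon_i\beta_i$, where $\beta_i$ equals $1$ near $p_i$ and is supported in a smaller concentric closed ball $B_i'$. For small $\varepsilon_i$ the type is unchanged.

Let $Y$ be the complement of the centers and the balls $B_i'$. Consider the equivalence relation on $Y$ generated by lying in the same leaf of the restricted foliation, and by lying in the same level of some $u_i$ in $B_i\setminus B_i'$. It does not depend on the $\varepsilon_i$. Each class is a countable union of leaves, so each $u_j$ takes only countably many values on it.

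A connection between $p_i$ and $p_j$ in the new foliation makes the levels $u_i=\varepsilon_i$ and $u_j=\varepsilon_j$ equivalent. We exclude this by choosing $\varepsilon_1,\varepsilon_2,\dots$ successively, each outside a countable set. ∎

### Necessity

Lemmas 4 and 5 turn a foliation of type $v$ into one with $c_0+c_1$ point centers, $\sigma+c_1$ point saddles, and no saddle connections. By the Poincaré–Hopf theorem the total number of these points is even, so $d$ is an integer. If $d<0$, there are more centers than saddles, and the quoted theorem gives $M\cong S^3$.

Continue to assume $d<0$, and suppose the original foliation has a closed transversal. We may take it to be embedded. Turbulize along it, and reglue the Reeb component so as to perform $0$-surgery on this knot. We obtain a foliation of the same type on a manifold with $b_1=1$. This contradicts the preceding paragraph.

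So there is no closed transversal. By coorientability, each leaf therefore meets each transverse arc at most once. Hence every leaf is closed in the regular set. No leaf accumulates on a center, because near a point of a center all small levels cross one radial arc. Thus the foliation is closed. Theorem B now gives $0\le c_1\le2d+2$, so $d=-1$ and $c_1=0$.

### Sufficiency

The types with $d=-1$ and $c_1=0$ occur on $S^3$ by Theorem A. Let $d$ be a nonnegative integer, and let $M$ be arbitrary.

There is a smooth cooriented nonsingular foliation on $M$ [Wo]. It has a closed transversal because $M$ is compact. Turbulize along $c_1+1$ parallel copies of this transversal. Refoliate $c_1$ of the Reeb components by concentric tori, and insert a product $T^2\times I$ along the boundary of the last one.

Put $r=\max(0,s_1-c_0)$. Decompose this $T^2\times I$ into $d-r$ cancelling pairs $h^1\cup h^2$ and $r$ cancelling pairs $R^0\cup R^1$. A pair of the second kind is the product of $S^1$ with a cancelling pair of handles in an annulus. Lemma 3 then gives a Bott–Morse function of type $(c_0,r,s_0,s_1)$ on $T^2\times I$. Foliate $T^2\times I$ by its levels, and replace small invariant solid tori around its $r$ center circles by Reeb components.

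The resulting foliation of $M$ has type $v$. Its separatrices lie in $T^2\times I$, and those of distinct saddles lie at distinct levels. So it has no saddle connections. ∎
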